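\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short proofs of two theorems of Mykhaylyuk]{Baire measurable separately continuous functions: short proofs of two theorems of Mykhaylyuk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short self-contained proofs of two theorems of V.~V.~Mykhaylyuk.

1. In a completely regular space with the $B$-property, each Lindel\"of subspace admits a continuous bijection onto a separable metrizable space.

2. On the product of a Baire space and a compact space, each Baire measurable separately continuous real function has the Namioka property.

In the first proof, a countable closing-off argument replaces a recursion of length $\omega_1$ and the $\Delta$-system lemma. In the second, explicit closed covers replace the Choquet game and the theory of dependence on coordinates.
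\end{abstract}

\maketitle

\section{Introduction}

The {\it Baire measurable} functions on a topological space form the smallest class of real functions that contains the continuous ones and is closed under pointwise limits of sequences. Pointwise limits of sequences of continuous functions make up the {\it first Baire class}. A function on a product $X\times Y$ is {\it separately continuous} if it is continuous in each variable when the other is fixed. It has the {\it Namioka property} if, for some dense $G_\delta$-set $A\subseteq X$, all points of $A\times Y$ are points of joint continuity. The name refers to Namioka's theorem \cite{Na}. Throughout, completely regular spaces are $T_1$, and ``countable'' includes ``finite''.

Consider, for a space $X$, all separately continuous functions $X\times Y\to\mathbb R$ with $Y$ compact. One calls $X$ a {\it Moran space} if they are all of the first Baire class, a {\it weakly Moran space} if they are all Baire measurable, and a {\it Namioka space} if they all have the Namioka property. The first two classes are due to G.~Vera \cite{Ve}, who raised the following problem.

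\begin{question}\label{q:1}
Must a Moran space with the Baire category property be a Namioka space?
\end{question}

Allowing an arbitrary second factor gives a smaller class. A space $Z$ has the {\it $B$-property} if all separately continuous functions $Z\times Y\to\mathbb R$, for all topological spaces $Y$, are of the first Baire class. In particular this applies to the {\it evaluation function}
$$
c_Z:Z\times C_p(Z)\to\mathbb R,\qquad c_Z(z,y)=y(z),
$$
where $C_p(Z)$ is the subspace of $\mathbb R^Z$ formed by the continuous functions. Metrizable spaces have the $B$-property by a theorem of W.~Rudin \cite{Ru}. T.~Banakh \cite{Ba} asked whether the converse holds for compact spaces. V.~V.~Mykhaylyuk \cite{My} derived an affirmative answer from Vera's results and went on to consider a Lindel\"of version.

\begin{question}\label{q:2}
Can each Lindel\"of subspace of a completely regular space with the $B$-property be mapped onto a separable metrizable space by a continuous bijection?
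\end{question}

The two main theorems of \cite{My} answer these questions affirmatively, and the proofs given there are the only earlier ones known to us. Both study functions depending on countably many coordinates. For Question~\ref{q:2}, a recursion of length $\omega_1$ produces a family of witnesses, which is thinned by the $\Delta$-system lemma and a condensation point argument \cite[Theorems 4.1 and 4.2]{My}. For Question~\ref{q:1}, a strategy in the Choquet game is built using a criterion for the Namioka property taken from another paper \cite[Proposition 5.2 and Theorem 5.3]{My}.

Here we prove both theorems directly. In each case we pass from the Baire measurable function to a single continuous mapping $g$ into a metric space. In Section~3, countably many sections $g(\cdot,y)$ give the required bijection. In Section~4, the sections $g(x,\cdot)$ stand in for a metric on the compact factor.

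\section{A property of Baire measurable functions}

A Baire measurable function is determined by countably many continuous functions. This standard fact, which also opens the proof of \cite[Theorem 5.3]{My}, is all that we need about measurability. We use it in the following form.

\begin{proposition}\label{p:2.1}
For every Baire measurable function $f$ on a topological space $P$ there are a separable metric space $(M,d)$ and a continuous mapping $g:P\to M$ such that
\begin{equation}\label{e:1}
g(p)=g(q)\ \Longrightarrow\ f(p)=f(q)\qquad(p,q\in P).
\end{equation}
\end{proposition}

\begin{proof}
For continuous $f$ take $g=f$. If $f_n\to f$ pointwise and $g_n:P\to M_n$ is a suitable mapping for $f_n$, then $g=(g_n)_{n=1}^\infty:P\to\prod_{n=1}^\infty M_n$ is suitable for $f$. So the functions admitting such a mapping form a class that contains the continuous functions and is closed under pointwise limits of sequences.
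\end{proof}

\section{Lindel\"of subspaces of spaces with the $B$-property}

Let $Z$ be a set and let $Y$ be a dense subspace of $\mathbb R^Z$. For $S\subseteq Z$, an {\it $S$-box} is a set
$$
\{y\in Y: y(z)\in I_z\text{ for all }z\in F\},
$$
where $F\subseteq S$ is finite, possibly empty, and each $I_z$ is a nonempty open interval with rational endpoints. The $Z$-boxes, or simply {\it boxes}, form a base of $Y$. If $S$ is countable, there are only countably many $S$-boxes. A nonempty intersection of finitely many $S$-boxes is an $S$-box. Since $Y$ is dense, no box is empty. In particular, {\it every $S$-box meets every $(Z\setminus S)$-box}, because their intersection is a box.

The next proof adapts the closing-off method of the factorization theorems of A.~Gleason \cite[VII.23]{Is} and A.~V.~Arhangel'skii \cite{Ar}. Its first step, a countable cover by small rectangles, is taken from the proof of \cite[Theorem 4.1]{My}.

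\begin{proposition}\label{p:3.1}
Let $X$ be a Lindel\"of space, $Y$ a dense subspace of $\mathbb R^Z$, $(M,d)$ a metric space and $g:X\times Y\to M$ a continuous mapping. Then there is a countable set $D\subseteq Y$ such that any two sections $g(x',\cdot)$ and $g(x'',\cdot)$ which agree on $D$ agree on $Y$.
\end{proposition}

\begin{proof}
In each box $W$ fix a point $y_W$. As $g$ is continuous and $X$ is Lindel\"of, for each $n\in\mathbb N$ we can cover $X\times\{y_W\}$ by countably many sets $U\times V$, where $U$ is open in $X$, $V$ is a box containing $y_W$, and $\operatorname{diam}g(U\times V)<1/n$. The boxes chosen for all $n$ involve only a countable set $T(W)\subseteq Z$ of coordinates. Thus:
\begin{itemize}
\item[$(*)$] for all $x\in X$ and $\varepsilon>0$ there is a $T(W)$-box $V\ni y_W$ such that $d(g(x,y),g(x,y_W))<\varepsilon$ for every $y\in V$.
\end{itemize}

Define
$$
S_0=\emptyset,\qquad S_{k+1}=S_k\cup\bigcup\{T(W): W\text{ is an $S_k$-box}\},\qquad S=\bigcup_{k=0}^\infty S_k .
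$$
These sets are countable. Every $S$-box $W$ is an $S_k$-box for some $k$, so $T(W)\subseteq S$. We show that the countable set $D=\{y_W: W\text{ is an $S$-box}\}$ is as required.

Suppose that the continuous function $u(y)=d(g(x',y),g(x'',y))$ vanishes on $D$, and let $\varepsilon>0$. Write an arbitrary box as $W\cap W^*$, with $W$ an $S$-box and $W^*$ a $(Z\setminus S)$-box. Applying $(*)$ to $x'$ and to $x''$ gives $S$-boxes $V'$ and $V''$ containing $y_W$. Since $u(y_W)=0$, the triangle inequality yields $u<2\varepsilon$ on the $S$-box $V'\cap V''\cap W$, and this $S$-box meets $W^*$. Hence the set $\{u<2\varepsilon\}$ meets every box, so it is dense in $Y$. By continuity $u\le2\varepsilon$ on $Y$. As $\varepsilon$ is arbitrary, $u=0$.
\end{proof}

We can now obtain \cite[Theorem 4.2]{My}, which settles Question~\ref{q:2}. The evaluation function may be of any Baire class.

\begin{theorem}\label{t:3.2}
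Let $Z$ be a completely regular space with the $B$-property or, more generally, with Baire measurable evaluation function $c_Z$. Then every Lindel\"of subspace $X$ of $Z$ admits a continuous bijection onto a separable metrizable space.
\end{theorem}

\begin{proof}
By complete regularity, continuous functions take arbitrary prescribed values on finite subsets of $Z$. Hence $Y=C_p(Z)$ is dense in $\mathbb R^Z$. Take $g:Z\times Y\to M$ from Proposition~\ref{p:2.1} for $f=c_Z$, and take $D$ from Proposition~\ref{p:3.1} for $g|_{X\times Y}$. The mapping
$$
\varphi:X\to M^D,\qquad \varphi(x)=(g(x,y))_{y\in D},
$$
is continuous, and $\varphi(X)\subseteq M^D$ is separable and metrizable. If $\varphi(x')=\varphi(x'')$, then $g(x',y)=g(x'',y)$ for all $y\in Y$. By \eqref{e:1}, $y(x')=y(x'')$ for all $y\in C_p(Z)$, so $x'=x''$.
\end{proof}

\begin{remark}
For compact $X$, separating points by countably many sections is a known device; see, for instance, \cite[Section 5]{Os}. In that case the countable set comes from the countable chain condition and the continuity of $y\mapsto g(\cdot,y)$ in the uniform metric. For Lindel\"of $X$ this continuity can fail, and Proposition~\ref{p:3.1} does not need it.
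\end{remark}

\section{The Namioka property and Moran spaces}

In a {\it Baire space}, countable intersections of dense open sets are dense. Consequently, if closed sets $F_1,F_2,\dots$ cover a Baire space, then $\bigcup_n\operatorname{int}F_n$ is dense: its complement lies in the union of the nowhere dense sets $F_n\setminus\operatorname{int}F_n$.

When $Y$ is a compact metric space, the classical way to find points of joint continuity is to sort the points $x$ by the modulus of continuity of $f(x,\cdot)$. This method goes back to R.~Baire \cite{Bai}. Our observation is that it still works when the metric of $Y$ is replaced by the pseudometric $d(g(x,y'),g(x,y''))$, although the latter varies with $x$. This gives \cite[Theorem 5.3]{My}.

\begin{theorem}\label{t:4.1}
If $X$ is a Baire space and $Y$ is a compact space, then every Baire measurable separately continuous function $f:X\times Y\to\mathbb R$ has the Namioka property.
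\end{theorem}

\begin{proof}
Take $g:X\times Y\to M$ from Proposition~\ref{p:2.1}. For $m,n\in\mathbb N$ let $F_{mn}$ be the set of those $x\in X$ such that, for all $y',y''\in Y$,
\begin{equation}\label{e:2}
d(g(x,y'),g(x,y''))<\frac1n\ \Longrightarrow\ |f(x,y')-f(x,y'')|\le\frac1m .
\end{equation}
For fixed $y',y''$ this implication fails on an open set of points $x$, because $f$ and $g$ are continuous in $x$. Hence $F_{mn}$ is closed.

For each $m$, the sets $F_{m1},F_{m2},\dots$ cover $X$. Indeed, given $x\in X$, the set
$$
K=\{(y',y'')\in Y^2:|f(x,y')-f(x,y'')|\ge 1/m\}
$$
is compact, since $f(x,\cdot)$ is continuous. By \eqref{e:1}, the continuous function $(y',y'')\mapsto d(g(x,y'),g(x,y''))$ is positive on $K$. So it is at least $1/n$ on $K$ for some $n$, and then $x\in F_{mn}$. As $X$ is a Baire space, it follows that
$$
A=\bigcap_{m=1}^\infty\bigcup_{n=1}^\infty\operatorname{int}F_{mn}
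$$
is a dense $G_\delta$-set.

Let $(a,b)\in A\times Y$ and $m\in\mathbb N$, and choose $n$ with $a\in\operatorname{int}F_{mn}$. Since $g$ is jointly continuous and $f(\cdot,b)$ is continuous, the conditions
$$
x\in\operatorname{int}F_{mn},\qquad d(g(x,y),g(x,b))<\frac1n,\qquad |f(x,b)-f(a,b)|<\frac1m
$$
define an open neighborhood of $(a,b)$. For $(x,y)$ in this neighborhood, \eqref{e:2} gives
$$
|f(x,y)-f(a,b)|\le|f(x,y)-f(x,b)|+|f(x,b)-f(a,b)|<\frac2m .
$$
Thus $f$ is jointly continuous at $(a,b)$.
\end{proof}

\begin{remark}
No separation axioms were used, and it is enough for $Y$ to be pseudocompact. In that case, for each $x$, the set $L=\{(g(x,y),f(x,y)):y\in Y\}\subseteq M\times\mathbb R$ is pseudocompact and metrizable, hence compact. In the second paragraph of the proof, replace $K$ by the compact set $\{((p,s),(q,t))\in L^2:|s-t|\ge1/m\}$, on which $d(p,q)>0$ by \eqref{e:1}. The rest is unchanged.
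\end{remark}

Mykhaylyuk's answer to Question~\ref{q:1} now follows from the definitions.

\begin{corollary}
If a Baire space is weakly Moran, and in particular if it is Moran, then it is a Namioka space.
\end{corollary}

\end{document}
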